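\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\area}{\operatorname{area}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{A short proof of the Ammann--B\"ar estimates\\ for Dirac eigenvalues on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed Riemannian surface of positive genus with a spin structure
of Arf invariant $1$, and let $\delta(M)$ be its spin-cut-diameter. We show
that every Dirac eigenvalue satisfies
$$
\lambda^2\ \ge\ \frac{4\pi}{\area(M)}-\frac{\pi^2}{\delta(M)^2}.
$$
The proof splits a spinor into two parts, each supported in a union of planar
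domains. Applied to $M$ and, for the torus, to finite coverings, this
inequality implies both eigenvalue estimates of Ammann and B\"ar. It does not
involve the genus, and the constant $4\pi$ is optimal.
\end{abstract}

\section{Introduction}

The classical lower bounds for Dirac eigenvalues, due to Friedrich \cite{Fr}
and Hijazi \cite{Hij}, come from the Lichnerowicz formula and need some form of
positive curvature. Among closed oriented surfaces they are of use only on the
sphere. There B\"ar proved the following inequality, which Lott \cite{Lo} had
conjectured.

\begin{theorem}[{B\"ar \cite[Theorem 2]{B92}}]\label{sphere}
For every Riemannian metric on $S^2$, all Dirac eigenvalues satisfy
$\lambda^2\ge 4\pi/\area(S^2)$.
\end{theorem}

In positive genus harmonic spinors can occur, and a lower bound has to depend
on the spin structure. Ammann \cite{Am} found such a bound for tori under an
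integral condition on the curvature. Ammann and B\"ar then obtained estimates
with no curvature condition. They use the spin-cut-diameter $\delta(M)$, whose
definition is recalled in Section~\ref{cuts}.

\begin{theorem}[{Ammann and B\"ar \cite[Theorems 5.1 and 6.1]{AB}}]\label{AB}
Consider a closed Riemannian surface $M$ of genus $g\ge1$, a spin structure on
$M$ of Arf invariant $1$, and a Dirac eigenvalue $\lambda$. Then
\begin{equation}\label{ABg}
|\lambda|\ \ge\ \frac{2\sqrt\pi}{(2g+1)\sqrt{\area(M)}}-\frac1{\delta(M)} .
\end{equation}
If $g=1$, then moreover, for every integer $k\ge1$,
\begin{equation}\label{ABt}
|\lambda|\ \ge\ -\frac{2}{k\,\delta(M)}
+\sqrt{\frac{\pi}{k\,\area(M)}+\frac{2}{k^2\,\delta(M)^2}} .
\end{equation}
\end{theorem}

In \cite{AB} the two inequalities have separate proofs. For \eqref{ABg} an
eigenspinor is lifted to a surface assembled from $2g+1$ copies of the cut-open
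surface. For \eqref{ABt} it is lifted to an infinite cylinder carrying a
pseudo-periodic function. In each case the lift is cut off and moved to a
sphere, and the numerator and denominator of its Rayleigh quotient are
estimated separately. We know of no other proof. Ammann and Humbert \cite{AH}
later used a similar cut-off on a cylinder to show that the conformal infimum
of $\lambda^2\area$ tends to $4\pi$ at one end of the moduli space of spin
tori. Sharp bounds in certain conformal classes of tori were found by
Karpukhin, M\'etras and Polterovich \cite{KMP}.

We derive all of Theorem~\ref{AB} from one stronger inequality.

\medskip\noindent
{\bf Theorem \ref{main}.} {\em Under the hypotheses of Theorem~\ref{AB},}
$$
\lambda^2\ \ge\ \frac{4\pi}{\area(M)}-\frac{\pi^2}{\delta(M)^2}.
$$

\noindent
On the torus, the same inequality for an $n$-fold covering reads as follows.

\medskip\noindent
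{\bf Theorem \ref{torus}.} {\em If in addition $g=1$, then for every integer
$n\ge1$}
$$
\lambda^2\ \ge\ \frac{4\pi}{n\,\area(M)}-\frac{\pi^2}{n^2\,\delta(M)^2}.
$$

The point of the proof is that $M$ is covered by two open sets with planar
components: the complement of a spin-cut, and a wide neighborhood of it. We
split a spinor $\ph$ accordingly into $\sin\theta\,\ph$ and $\cos\theta\,\ph$
and apply Theorem~\ref{sphere} to both parts. When the two inequalities are
added, the mixed terms cancel and the two norms combine to that of $\ph$.
All that remains to be estimated is the slope of $\theta$.

The reduction to Theorem~\ref{sphere} by attaching disks is the idea of Ammann
and B\"ar, and Lemma~\ref{planar} below is due to B\"ar \cite{B09}. The
cancellation is the IMS localization formula of Ismagilov, Morgan, Simon and
Sigal, see \cite[Section 3.1]{CFKS}. A patching method for Dirac eigenvalue
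bounds already appears in \cite{Lo}. What we add is the choice of the two open
sets and the reduction of the torus estimate to a finite covering. No result
of \cite{AB} is used in the proofs.

Sections~\ref{dirac} and \ref{cuts} contain the definitions and one lemma each.
Theorems~\ref{main} and \ref{torus} are proved in Sections~\ref{all} and
\ref{tor}, and Theorem~\ref{AB} is read off from them in
Section~\ref{compare}. Section~\ref{open} treats noncompact surfaces. The
appendix recalls the short proof of Theorem~\ref{sphere}.

\section{Dirac operators on planar domains}\label{dirac}

Surfaces are oriented, and closed surfaces are connected. We regard a spin
structure as a double covering of the bundle of all oriented frames, so that it
does not depend on the metric. The Dirac operator satisfies
$$
D(f\ph)=f\,D\ph+\nabla f\cdot\ph ,
$$
where the dot is Clifford multiplication and $|X\cdot\ph|=|X|\,|\ph|$. We write
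$\|\cdot\|$ for the $L^2$-norm. See \cite{LM} for background.

A spin structure is \emph{nontrivial along} a smooth simple closed curve if the
frame formed by the tangent and the normal does not lift to a closed loop. This
property distinguishes the two spin structures of an annulus, and it holds
along the boundary of a disk. So if a spin structure is nontrivial along a
boundary circle of a surface, it extends over a disk attached to that circle.

\begin{definition}
An open subset $U$ of a spin surface is \emph{spherical} if each connected
component of $U$ has an embedding into $S^2$ that preserves the orientation and
the spin structure. The embedding need not respect any metric.
\end{definition}

\begin{lemma}[{cf.\ \cite[Theorem 5.1]{B09}}]\label{planar}
Let $U$ be spherical, with a metric of finite area. Then every Lipschitz spinor
$\psi$ with compact support in $U$ satisfies
$$
\|D\psi\|^2\ \ge\ \frac{4\pi}{\area(U)}\,\|\psi\|^2 .
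$$
\end{lemma}

\begin{proof}
Each component has area at most $\area(U)$, so we may treat the components one
at a time and assume $U\subset S^2$. Let $h$ be the metric of $U$ and $h_0$ any
metric on $S^2$. Choose $\eta\in C_c^\infty(U,[0,1])$ equal to $1$ near the
support of $\psi$. For $t>0$ the metric $h_t=\eta h+t(1-\eta)h_0$ on $S^2$
agrees with $h$ near this support. Theorem~\ref{sphere} and the Rayleigh
principle give $\area(S^2,h_t)\,\|D\psi\|^2\ge4\pi\|\psi\|^2$. As $t\to0$, this
area tends to $\int_U\eta\,dA_h\le\area(U)$.
\end{proof}

\section{Spin-cuts and their neighborhoods}\label{cuts}

Let $M$ be a closed Riemannian spin surface of genus $g\ge1$. The following
notions were introduced in \cite{AB}.

\begin{definition}
A \emph{spin-cut} is a union $\Gamma=\gamma_1\cup\dots\cup\gamma_g$ of disjoint
smooth simple closed curves which are linearly independent in $H_1(M,\ZZ)$ and
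along each of which the spin structure is nontrivial. Cutting along $\Gamma$
produces a compact surface $\tM$, the \emph{cut-open}, with $2g$ boundary
circles $\gamma_1^\pm,\dots,\gamma_g^\pm$. The \emph{cut-diameter}
$\delta(\Gamma)>0$ is the least distance in $\tM$ between two different
boundary circles. The \emph{spin-cut-diameter} $\delta(M)$ is the supremum of
$\delta(\Gamma)$ over all spin-cuts.
\end{definition}

\begin{remark}
The hypothesis on the Arf invariant serves only to make $\delta(M)$ defined.
The spin structure determines a quadratic form $q$ on $H_1(M,\ZZ_2)$ which
vanishes on the class of a simple closed curve exactly when the spin structure
is nontrivial along it \cite{Jo}. The Arf invariant $2^{-g}\sum_a(-1)^{q(a)}$
equals $1$ if and only if $q$ vanishes on the vectors of some symplectic basis.
Such a basis is the image of the standard one under a diffeomorphism
\cite[Chapter 6]{FM}, and the images of the $g$ standard meridians form a
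spin-cut.
\end{remark}

\begin{lemma}\label{cover}
Let $\Gamma$ be a spin-cut and let $r$ be the distance from $\Gamma$ in $M$.
Then $\tM$ is connected, and the open sets
$$
U=\{r>0\}\qquad\text{and}\qquad V=\{r<\delta(\Gamma)/2\}
$$
are spherical.
\end{lemma}

\begin{proof}
If $\tM$ were disconnected, then, since $M$ is connected, some component would
contain exactly one of $\gamma_i^+$ and $\gamma_i^-$ for some $i$. Its boundary
would give a nontrivial linear relation among the classes $[\gamma_j]$. Hence
$\tM$ is connected.

Let $C_i^\pm\subset\tM$ be the set of points at distance less than
$\delta(\Gamma)/2$ from $\gamma_i^\pm$. These $2g$ sets are pairwise disjoint
by the triangle inequality, and their union is the preimage of $V$. Thus the
components of $V$ are the sets $V_i$ obtained by gluing $C_i^+$ to $C_i^-$
along $\gamma_i$.

Fix $i$. Take two copies of $\tM$, and glue $\gamma_i^+$ in the first to
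$\gamma_i^-$ in the second as they are glued in $M$. The result is a connected
spin surface which contains copies of $U$ and $V_i$. It has Euler
characteristic $2(2-2g)$ and $4g-2$ boundary circles. Attaching disks to these
circles gives a closed surface of Euler characteristic $2$, that is, a sphere.
The spin structure extends over the disks because it is nontrivial along each
$\gamma_j$.
\end{proof}

\section{An estimate for all genera}\label{all}

\begin{theorem}\label{main}
Let $M$ be a closed Riemannian surface of genus $g\ge1$ with a spin structure
of Arf invariant $1$. Then every Dirac eigenvalue $\lambda$ satisfies
$$
\lambda^2\ \ge\ \frac{4\pi}{\area(M)}-\frac{\pi^2}{\delta(M)^2}.
$$
\end{theorem}

\begin{proof}
We show that for every spin-cut $\Gamma$ and every smooth spinor $\ph$
\begin{equation}\label{key}
\frac{4\pi}{\area(M)}\,\|\ph\|^2\ \le\
\|D\ph\|^2+\frac{\pi^2}{\delta(\Gamma)^2}\,\|\ph\|^2 .
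\end{equation}
The theorem follows by taking for $\ph$ an eigenspinor and letting
$\delta(\Gamma)$ tend to $\delta(M)$.

Write $\delta=\delta(\Gamma)$, take $r,U,V$ from Lemma~\ref{cover}, and let
$0<\ep<\delta/4$. Let $\theta$ be the function on $M$ which equals $0$ where
$r\le\ep$, equals $\pi/2$ where $r\ge\delta/2-\ep$, and is affine in $r$ in
between. It is Lipschitz, with $|\nabla\theta|\le\pi/(\delta-4\ep)$ almost
everywhere. The spinors
$$
\psi_1=\sin\theta\,\ph\qquad\text{and}\qquad\psi_2=\cos\theta\,\ph
$$
have compact support in $U$ and in $V$, respectively. We have
\begin{align*}
D\psi_1&=\sin\theta\,D\ph+\cos\theta\,\nabla\theta\cdot\ph,\\
D\psi_2&=\cos\theta\,D\ph-\sin\theta\,\nabla\theta\cdot\ph,
\end{align*}
and therefore, almost everywhere,
$$
|\psi_1|^2+|\psi_2|^2=|\ph|^2,\qquad
|D\psi_1|^2+|D\psi_2|^2=|D\ph|^2+|\nabla\theta|^2|\ph|^2 .
$$
Both $U$ and $V$ are spherical and have area at most $\area(M)$. Applying
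Lemma~\ref{planar} to $\psi_1$ and $\psi_2$ and adding, we get
$$
\frac{4\pi}{\area(M)}\,\|\ph\|^2\ \le\ \|D\psi_1\|^2+\|D\psi_2\|^2
\ \le\ \|D\ph\|^2+\frac{\pi^2}{(\delta-4\ep)^2}\,\|\ph\|^2 .
$$
Letting $\ep\to0$ gives \eqref{key}.
\end{proof}

\begin{example}
In no genus can $4\pi$ be replaced by a larger constant, even at the expense of
the coefficient of $\delta(M)^{-2}$. To see this, change the unit sphere inside
a disk $B_\ep$ of radius $\ep$ by attaching $g$ handles, each containing a flat
cylinder of length $1/\ep$. Make the handles so thin that the total area tends
to $4\pi$ as $\ep\to0$. Choose a spin structure that is nontrivial along the
middle circles of the cylinders. These circles form a spin-cut, so
$\delta(M)\ge1/\ep$. Now take an eigenspinor of the unit sphere with eigenvalue
$1$. Multiply it by the logarithmic cut-off function which is $0$ on $B_\ep$
and $1$ outside $B_{\sqrt\ep}$. The product is supported in a disk, so it is a
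spinor on $M$. The gradient of the cut-off function tends to $0$ in $L^2$, so
the Rayleigh quotient for $D^2$ tends to $1$.
\end{example}

\section{Coverings of the 2-torus}\label{tor}

\begin{theorem}\label{torus}
Let $M$ be a Riemannian 2-torus with a spin structure of Arf invariant $1$.
Then for every Dirac eigenvalue $\lambda$ and every integer $n\ge1$
$$
\lambda^2\ \ge\ \frac{4\pi}{n\,\area(M)}-\frac{\pi^2}{n^2\,\delta(M)^2}.
$$
\end{theorem}

\noindent
The bound is positive as soon as $n>\pi\area(M)/(4\delta(M)^2)$.

\begin{proof}
Let $\Gamma$ be a spin-cut. Gluing $n$ copies of the cylinder $\tM$ in a cycle
gives a torus $M_n$ which covers $M$ with degree $n$. Pull back the metric, the
spin structure and an eigenspinor for $\lambda$. Any one of the $n$ seams is a
spin-cut $\Gamma_n$ of $M_n$, and its cut-open is a chain of $n$ copies of
$\tM$. A path joining the two ends of the chain crosses every copy, so
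$\delta(\Gamma_n)\ge n\,\delta(\Gamma)$. Also $\area(M_n)=n\,\area(M)$. Apply
\eqref{key} on $M_n$ and let $\delta(\Gamma)$ tend to $\delta(M)$.
\end{proof}

\section{The estimates of Ammann and B\"ar}\label{compare}

\begin{proof}[Proof of Theorem~\ref{AB}]
Write $A=\area(M)$ and $\delta=\delta(M)$. If $g\ge2$, then $\pi<2g+1$, and
Theorem~\ref{main} gives
$$
\frac{4\pi}{A}\ \le\ \lambda^2+\frac{\pi^2}{\delta^2}
\ \le\ (2g+1)^2\Bigl(|\lambda|+\frac1\delta\Bigr)^2 .
$$
If $g=1$, Theorem~\ref{torus} with $n=2$ gives
$$
\frac{4\pi}{A}\ \le\ 2\lambda^2+\frac{\pi^2}{2\delta^2}
\ \le\ 9\Bigl(|\lambda|+\frac1\delta\Bigr)^2 .
$$
Taking square roots proves \eqref{ABg}. For $g=1$ and $n=2k$,
Theorem~\ref{torus} gives
$$
\frac{\pi}{kA}+\frac{2}{k^2\delta^2}
\ \le\ \frac{\lambda^2}{2}+\frac{\pi^2/8+2}{k^2\delta^2}
\ \le\ \Bigl(|\lambda|+\frac{2}{k\delta}\Bigr)^2 ,
$$
since $\pi^2/8<2$. Taking square roots proves \eqref{ABt}.
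\end{proof}

\section{Surfaces with finitely many ends}\label{open}

The noncompact version \cite[Theorem 8.1]{AB} has the same proof. Let $M$ be a
closed spin surface of genus $g\ge1$ and Arf invariant $1$ with finitely many
points removed. Give $M$ a metric of finite area, complete or not. Spin-cuts
are now taken to avoid the punctures, and distances are measured in the
punctured cut-open. Put
$$
\lambda_*=\inf\frac{\|D\ph\|}{\|\ph\|},
$$
where $\ph$ ranges over the nonzero smooth spinors with compact support.

\begin{theorem}
Theorems~\ref{main}, \ref{torus} and \ref{AB} hold for such $M$, with
$\lambda_*$ in place of $\lambda$.
\end{theorem}

\begin{proof}
The construction in Lemma~\ref{cover} embeds $U$ and the $V_i$ into punctured
spheres, so $U$ and $V$ are still spherical. If $\ph$ has compact support, then
$\psi_1$ and $\psi_2$ have compact support in $U$ and $V$. Hence \eqref{key}
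holds for $\ph$. For $g=1$, the lift of $\ph$ to $M_n$ has compact support and
the same Rayleigh quotient. Taking the infimum over $\ph$ gives the first two
assertions, and the computation of Section~\ref{compare} gives the third.
\end{proof}

\appendix

\section{B\"ar's inequality on the 2-sphere}

We include the known argument, which goes back to Hijazi \cite{Hij} and B\"ar
\cite{B92}. It uses two standard formulas on a surface with metric $h$ and
Gauss curvature $K$. The first is the Lichnerowicz formula
$D^2=\nabla^*\nabla+K/2$. The second is conformal covariance \cite{Hit,Hij}:
the spinor bundles of $h$ and $\bar h=e^{2u}h$ can be identified isometrically
so that $\bar D(e^{-u/2}\ph)=e^{-3u/2}D\ph$.

\begin{proof}[Proof of Theorem~\ref{sphere}]
Put $c=4\pi/\area(S^2)$. By Gauss--Bonnet, $c-K$ has mean zero, so
$\Delta u=c-K$ has a smooth solution, where
$\Delta=-\operatorname{div}\operatorname{grad}$. The metric $\bar h=e^{2u}h$
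has curvature $\bar K=e^{-2u}(K+\Delta u)=c\,e^{-2u}$. If $D\ph=\lambda\ph$ and
$\ph\ne0$, then $\psi=e^{-u/2}\ph$ satisfies $\bar D\psi=\lambda e^{-u}\psi$.
By Cauchy--Schwarz, $|\bar D\psi|^2\le2|\bar\nabla\psi|^2$. Integrating the
Lichnerowicz formula with respect to $\bar h$, we find
$$
c\int e^{-2u}|\psi|^2
=2\int\bigl(|\bar D\psi|^2-|\bar\nabla\psi|^2\bigr)
\le\int|\bar D\psi|^2
=\lambda^2\int e^{-2u}|\psi|^2 .
$$
Hence $\lambda^2\ge c$.
\end{proof}

\end{document}
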